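\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\begin{center}
{\Large Percolation, Level Surfaces and Conductivity\\ of Quasiperiodic Media in Space}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.3cm}

{\bf Abstract:}
{\it A level of a quasiperiodic function on $\R^n$, $n\ge3$, with any number of periods divides space into two phases. We prove that, outside a countable set of levels, every component of a phase and of a nonsingular level surface lies at finite Hausdorff distance from an affine subspace determined by integer data. For a generic function the percolation interval never collapses: every direction of embedding has an interval of levels, of length bounded below, at which both phases percolate. For almost every direction the integer data are stable, and finitely many of them suffice. The effective conductivity is positive exactly along the subspaces so obtained, apart from at most $n$ levels. In particular, conduction starts at the percolation threshold.}

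\vspace{0.3cm}

Take a continuous function $F$ on $\R^N$ with period lattice $\Z^N$ and a linear subspace $\Pi\subset\R^N$ of dimension $n\ge3$, the {\bf direction}. The affine subspaces parallel to $\Pi$ are the {\bf leaves}. The restriction of $F$ to a leaf is a quasiperiodic function in $n$-space with $N$ periods. We always assume that no rational hyperplane contains $\Pi$, so that each leaf is dense in $T^N=\R^N/\Z^N$. This can be arranged by decreasing $N$. A number $c$ cuts a leaf into two {\bf phases}, $\{F<c\}$ and $\{F>c\}$, and the level surface $\{F=c\}$. Their connected components are taken inside one leaf.

{\bf Problem:} For which $c$ do the phases percolate, what is the shape of the unbounded components, and does a percolating phase conduct?

Level curves on the plane have been studied since \cite{N82}; see \cite{Z84,D} for three periods and \cite{N,DN} for four. There the stable open curves lie in strips fixed by an integer class, while for the ``chaotic'' directions they occur at a single level. These papers do not treat media in space. The question about level surfaces in space was put forward in \cite{DMN,M1} and is discussed further in \cite{M3}. For general $n$ and $N$ it is known that the levels with an unbounded surface in some leaf fill a closed interval, which might be a single point \cite{DMN,M1}. For $N=n+1$ the surfaces are leaves of a closed 1-form, and such leaves were studied in \cite{Z87,L}.

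For positively correlated Gaussian fields with fast decay, an interval of percolating level surfaces was found in \cite{DRRV} by probabilistic methods. As for conduction, homogenization theory provides a formula for the effective tensor \cite{JKO}, but this formula does not say when the tensor of a porous medium is positive. For independent percolation the answer rests on \cite{GM}. We know of no counterpart for quasiperiodic media.

A subset of a leaf is {\bf flat} with {\bf axis} $E$ if it lies at finite Hausdorff distance from a translate of the linear subspace $E\subset\Pi$. Its {\bf rank} is $\dim E$. Thus rank $0$ means bounded, rank $n-1$ means spread along a hyperplane, and rank $n$ means relatively dense in the leaf. For $F\in C^1$, a level is {\bf nonsingular} in a leaf if it contains no critical point of the restriction of $F$.

\begin{thm}
Each leaf has an at most countable set of {\bf exceptional} levels with the following property. At any other level, every component of either phase is flat, with axis $\Pi\cap L$ for some rational subspace $L\subset\R^N$. If the level is also nonsingular, the same holds for every component of the level surface.
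\end{thm}

Let $\mathcal P$ be a closed set of $n$-dimensional subspaces, for example one direction or the whole Grassmannian. A function $F\in C^2$ is {\bf tame} on $\mathcal P$ if there is $K\ge1$ such that the restriction of $F$ to any affine $n$-space with direction in $\mathcal P$ has at most $K$ critical points in each closed unit ball. A generic smooth function is tame on the whole Grassmannian (Remark 1).

\begin{thm}
Let $F$ be tame on $\mathcal P$. There is $\sigma>0$ such that every direction $\Pi\in\mathcal P$ has an interval $(a,b)$, with $b-a\ge\sigma$, of the following kind. For $a<c<b$, each of the two phases has, in every leaf, a component that comes within bounded distance of all points of a hyperplane of the leaf. If $c$ is nonexceptional and nonsingular, the level surface has a flat component of rank $n-1$ or $n$.
\end{thm}

A direction is in {\bf general position} if $\dim(\Pi\cap L)=\max(0,n+\dim L-N)$ for every rational subspace $L$. Almost all directions are of this kind.

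\begin{thm}
Let $\Pi$ be in general position.

{\rm(i)} Let $U$ be an unbounded component of a phase at a nonexceptional level $c$, and let $y\in U$. Then the subspace $L$ of Theorem 1 is unique and stable. Namely, for all $F',\Pi',c',y'$ close enough to $F,\Pi,c,y$ (with $F'$ close in the uniform norm), the component of $y'$ in the corresponding phase is flat with axis $\Pi'\cap L$.

{\rm(ii)} Let $F$ be tame on $\mathcal P$. There is a finite list of rational hyperplanes, independent of $\Pi\in\mathcal P$, such that every leaf has an interval of levels of length $\sigma/4$ in which the surface of Theorem 2 can be chosen with axis $\Pi$, or with axis $\Pi\cap L$ for some $L$ in the list.
\end{thm}

The same geometry has a physical side. Let the phase $\{F<c\}$ have unit conductivity and let the rest be an insulator. The {\bf effective conductivity} is the quadratic form \cite{JKO}
$$A_c(p)=\inf_{\phi\in C^\infty(T^N)}\int_{T^N\cap\{F<c\}}|p+\nabla_\Pi\phi|^2\,dy,\qquad p\in\Pi,$$
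where $\nabla_\Pi$ is the gradient along the leaves. Let $\mathcal E(c)$ be the smallest subspace of $\Pi$ such that each component of $\{F<c\}$, in each leaf, stays within bounded distance of a translate of it. It increases with $c$, so it is locally constant outside at most $n$ levels. The {\bf percolation threshold} $c_*$ is the infimum of the levels with $\mathcal E(c)\ne0$.

\begin{thm}
If $\mathcal E$ is constant near $c$, then $A_c(p)=0$ if and only if $p\perp\mathcal E(c)$. The form $A_c$ vanishes for all $c<c_*$ and is nonzero for all $c>c_*$. In the interval $(a,b)$ of Theorem 2, the effective conductivities of both phases have rank at least $n-1$.
\end{thm}

The statements of Theorems 1 and 3 follow the picture in Novikov's note \cite{N}. Once the compact pieces are thrown away, the rest lies on a carrier in the torus, and the integer homology of the carrier fixes the asymptotic direction. Moreover, a carrier survives a Morse singularity, because only a compact piece is affected. The first observation has a counterpart in Lemmas 1 and 3, with carriers made of small cubes instead of tori, and the second loosely resembles the removal of balls in the proof of Theorem 2.

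Other ingredients are also borrowed. Moving a path to a nearby leaf at a small cost in the level is used in \cite{DMN,M1,M2}. The ordering of steps in Lemma 1 is an easy case of Steinitz's rearrangement principle. Lemma 2 adapts the familiar width argument for maps to trees, and the gradient flow enters as in Lusternik--Schnirelmann theory.

We work with the lower phase; for the upper one, replace $F$ by $-F$. Let $\pi$ be the orthogonal projection onto $\Pi^\perp$. For $F(y)<c$, let $U_c(y)$ be the component of $y$ in $\{F<c\}\cap(y+\Pi)$. Any two linear subspaces satisfy, for some constant $C$,
\begin{equation}\label{angle}
\dist(v,E_1\cap E_2)\le C\bigl(\dist(v,E_1)+\dist(v,E_2)\bigr).
\end{equation}
Hence there is a smallest subspace $E(y,c)\subset\Pi$ such that $U_c(y)$ stays within bounded distance of $y+E(y,c)$. It increases with $c$, and $\mathcal E(c)$ is the span of all the $E(y,c)$.

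Given two levels $t<t'$, choose $0<\eta<1/2$, depending only on $F$ and $t'-t$, such that
$$|F(x)-F(x')|<t'-t\quad\mbox{whenever}\quad |x-x'|\le(N+10)\eta .$$
Cut the unit cube into $M$ equal closed cubes of diameter less than $\eta$. Their integer translates are the {\bf cells} of the pair $(t,t')$.

\begin{lem}
To each cell $B$ meeting $\{F<t\}$ one can assign a rational subspace $L_B$ with a basis $h_1,\dots,h_r\in\Z^N$, depending only on $B$ modulo $\Z^N$, as follows. Put $E_B=\Pi\cap L_B$. There is a constant $D$ such that for all such $B$ and all $y\in B$:

{\rm(a)} If $F(y)<t$, then $U_t(y)$ lies within distance $D$ of $y+E_B$.

{\rm(b)} Let $v=\sum a_ih_i$ satisfy $|\pi v|\le3\eta$, and put $h=\sum\lfloor a_i\rfloor h_i$. Then $y$ is joined to $y+h-\pi h$ by a path in its leaf, of length at most $D(1+|v|)$, that stays within $(N+6)\eta$ of $\{F<t\}$. In particular, every point of $y+E_B$ is within $D$ of $U_{t'}(y)$.

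{\rm(c)} Statement {\rm(b)} remains true, with the same $L_B$ and $h_i$, when $\Pi$ is replaced by any sufficiently close $n$-dimensional subspace.
\end{lem}

{\bf Proof.} Call $h\in\Z^N$ a {\bf return} of $B$ if there are $y_0\in B\cap\{F<t\}$ and $x,x'\in U_t(y_0)$ with $|x'-x-h|<\eta$. Since $x'-x\in\Pi$, every return has $|\pi h|<\eta$. Let $L_B$ be the span of all returns, and choose the basis $h_i$ among them. There are finitely many cells modulo $\Z^N$, so it is enough to find $D$ for one cell.

(a) If two cells meet $U_t(y)$ and differ by an integer vector, this vector is a return. So the image of $U_t(y)$ in $\R^N/L_B$ is covered by $M$ sets of diameter at most $\eta$. The image is connected, hence its diameter is at most $M\eta$. Now apply (\ref{angle}) to $\Pi$ and $L_B$.

(b) Let $y_i,x_i,x_i'$ be points that exhibit the return $h_i$. Go from $y_i$ to $x_i'$ along a polygonal path in $U_t(y_i)$. Continue along a polygonal path from $x_i$ to $y_i$ in $U_t(y_i)$, translated by $x_i'-x_i$. Finish with the segment from $y_i+x_i'-x_i$ to $y_i+h_i-\pi h_i$, which lies within $\eta$ of $y_i+h_i$. The resulting path $\gamma_i$ lies in the leaf of $y_i$ and, by periodicity, within $\eta$ of $\{F<t\}$.

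Let $s$ run from $0$ to $1$ and follow the integers $m_i=\lfloor sa_i\rfloor$, changing one of them at a time. This gives a sequence of vectors $k=\sum m_ih_i$ from $0$ to $h$, with at most $\sum(|a_i|+1)$ steps $\pm h_i$. At each stage $|m_i-sa_i|\le1$ for all $i$ and some common $s$. Therefore
$$|\pi k|\le s|\pi v|+N\eta\le(N+3)\eta .$$
If $k$ and $k+h_i$ are adjacent terms, in either order, join $y+k-\pi k$ to $y+(k+h_i)-\pi(k+h_i)$ by the translate of $\gamma_i$ by the vector $y-y_i+k-\pi k$. This vector is within $(N+4)\eta$ of the integer vector $k$. So the translate lies in the leaf of $y$, within $(N+5)\eta$ of $\{F<t\}$. These pieces form the required path. It lies in $\{F<t'\}$ by the choice of $\eta$. If $v\in E_B$, its end is within $\sum|h_i|$ of $y+v$.

(c) Let $\Pi'$ be close to $\Pi$, with projection $\pi'$. We still have $|\pi'h_i|<\eta$. Project $\gamma_i$ orthogonally onto $y_i+\Pi'$ and add a short segment ending at $y_i+h_i-\pi'h_i$. The new path stays within $2\eta$ of $\{F<t\}$, and the construction in (b) applies to it. $\Box$

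\medskip

Statements (a) and (b) give, for $y\in B$ with $F(y)<t$,
\begin{equation}\label{sandwich}
E(y,t)\subset E_B\subset E(y,t').
\end{equation}

{\bf Proof of Theorem 1.} Call $c>F(y)$ {\bf regular} for $y$ if $E(y,\cdot)$ is constant near $c$. At most $n$ levels above $F(y)$ fail to be regular. Regularity depends only on the component $U_c(y)$, because two of its points are already joined at a slightly lower level. Fix a countable dense subset of the leaf. Declare a level exceptional if it fails to be regular for one of these points, in the phase containing that point. The exceptional set is at most countable, and at any other level all components are regular.

Let $c$ be regular for $y$. Choose $t\in(F(y),c)$ with $E(y,t)=E(y,c)$, and apply Lemma 1 to $(t,c)$. By (\ref{sandwich}), $E(y,c)=\Pi\cap L_B$. The component $U_c(y)$ is within bounded distance of $y+E(y,c)$ by definition, and the converse holds by (b). So it is flat.

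Now let $S$ be a component of a nonsingular, nonexceptional level, and let $y\in S$. It is a connected hypersurface that is closed as a subset of the leaf, so it divides the leaf into two domains. One component $U$ of the lower phase and one component $V$ of the upper phase adjoin it along its whole extent, from opposite sides. Let $E_U=\Pi\cap L_U$ and $E_V=\Pi\cap L_V$ be their axes. Since $S\subset\overline U\cap\overline V$, inequality (\ref{angle}) puts $S$ within bounded distance of $y+(E_U\cap E_V)$. Conversely, each point of this subspace is within bounded distance of a point of $U$ and of a point of $V$, and the segment between these two points crosses $S$. So $S$ is flat with axis $\Pi\cap(L_U\cap L_V)$. $\Box$

\medskip

The next lemma is where the assumption $n\ge3$ is needed.

\begin{lem}
Let $W\subset\R^n$, $n\ge3$, be the complement of a locally finite family of disjoint closed balls of radius at most $1$. Let $W=X_1\cup X_2$ with $X_1,X_2$ open, and let $D>0$. Then some component of $X_1$ or $X_2$ does not lie within distance $D$ of any affine subspace of codimension two.
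\end{lem}

{\bf Proof.} Form a graph whose vertices are the components of $X_1$ and those of $X_2$, joining two of them when they intersect. The graph is connected. A partition of unity maps $W$ to it, and every closed edge path is homotopic to the image of a loop, because the components are path connected. Since $n\ge3$, the set $W$ is simply connected. So the graph is a tree.

Suppose that each vertex $C$ lies within $D$ of a subspace $E_C$ of codimension two. Put
$$O_C=\{x\in W:\ \dist(x,E_C)>D+2\}.$$
Any two points of $O_C$ are joined by a path in $\R^n$ at distance more than $D+2$ from $E_C$. This path meets finitely many balls, all at distance more than $D$ from $E_C$. Going around them along slightly larger spheres, we obtain a path in $W\setminus C$. So $O_C$ lies in a connected subset of $W\setminus C$.

Removing the vertex $C$ splits the tree into branches. The unions of the components in the different branches are disjoint open sets covering $W\setminus C$. Hence all components meeting $O_C$ belong to one branch. Let $s(C)$ be the neighbour of $C$ in that branch.

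Every ball of radius $2$ meets $W$, so any two sets $O_C$, $O_{C'}$ intersect. If $s(C)=C'$ and $s(C')=C$, a component through a point of $O_C\cap O_{C'}$ would lie on both sides of the edge $CC'$, which is impossible. Therefore the sequence $C_0$, $C_1=s(C_0)$, $C_2=s(C_1),\dots$ never turns back. Consequently all components meeting $O_{C_j}$ are at distance more than $j$ from $C_0$ in the tree.

Choose a finite set in $W$ that is not within $D+2$ of any hyperplane, for instance points near the vertices of a large regular simplex. It meets every $O_{C_j}$, but it meets only finitely many components. This is a contradiction. $\Box$

\medskip

{\bf Proof of Theorem 2.} Let $a$ be the infimum of the levels $c$ such that $\dim E(y,c)\ge n-1$ for some $y$. Let $b$ be the corresponding supremum for the upper phase. Both are finite.

If $c>a$, choose $t<c$ and $y$ with $\dim E(y,t)\ge n-1$. Lemma 1 for $(t,c)$ gives a cell $B$ with $\dim E_B\ge n-1$. Every leaf meets an integer translate of $B$. By (b), it contains a component of $\{F<c\}$ that comes within bounded distance of all points of a hyperplane.

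If $c<a$, apply Lemma 1 to $(c,t')$ with $c<t'<a$. By (\ref{sandwich}), all $E_B$ have dimension at most $n-2$. By (a), each component of $\{F<c\}$ lies within one and the same distance $D$ of a subspace of codimension two. The corresponding statements hold for the upper phase and $b$.

We now bound $b-a$ from below. Put $\rho=1/(8K)$ and $Z_\delta=\{|\nabla_\Pi F|\le\delta\}$. There is $\delta>0$, independent of $\Pi\in\mathcal P$, such that the part of $Z_\delta$ in any closed unit ball of a leaf is covered by $K$ open balls of radius $\rho$. Indeed, otherwise take counterexamples with $\delta\to0$ whose centres converge in $T^N$ and whose directions converge in $\mathcal P$. The sets in question then accumulate only at the critical points in the limit ball. There are at most $K$ of those, a contradiction.

In a fixed leaf, take a maximal subset of $Z_\delta$ with mutual distances at least $2\rho$. It has at most $K$ points in each closed unit ball. Surround its points by closed balls of radius $3\rho$. Whenever two balls intersect, replace them by one ball that contains both and has radius at most the sum of their radii.

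No ball ever absorbs more than $K$ of the original ones. Indeed, merging two balls that have absorbed at most $K$ each produces a ball of radius at most $6\rho K<1$, and such a ball contains at most $K$ of the original centres. So the process stabilizes on bounded sets. It ends with a locally finite family of disjoint closed balls of radius less than $1$. Every point of their complement $W$ is at distance more than $\rho$ from the part of $Z_\delta$ in the leaf.

Consider the flow of the vector field
$$-\nabla_\Pi F/\max(|\nabla_\Pi F|,\delta)$$
for time $\rho$. It moves points by at most $\rho$. A trajectory starting in $W$ avoids $Z_\delta$, so $F$ drops along it by at least $\sigma=\rho\delta$. For any $c$, put
$$X_1=W\cap\{F<c+\sigma/2\},\qquad X_2=W\cap\{F>c-\sigma/2\}.$$
The flow carries each component of $X_1$ into a component of $\{F<c-\sigma/2\}$. The reversed flow carries each component of $X_2$ into a component of $\{F>c+\sigma/2\}$. If $c-\sigma/2<a$ and $c+\sigma/2>b$, all components of $X_1$ and $X_2$ would therefore be uniformly close to subspaces of codimension two, contrary to Lemma 2. For $c=(a+b)/2$ both inequalities mean $b-a<\sigma$. Hence $b-a\ge\sigma$.

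Finally, let $c\in(a,b)$ be nonexceptional and nonsingular. Take components $U$ and $V$ of the lower and upper phases whose axes $E_U,E_V$ have dimension at least $n-1$. Follow a path from $U$ to $V$, and let $S$ be the component of the level surface through the last point of $\overline U$ on this path. Then $S\subset\overline U$, and $S$ separates $U$ from $V$. By Theorem 1 it has an axis $E_S\subset E_U$.

If $E_V\subset E_U$, each point of $V$ is within bounded distance of $U$, hence of $S$. So $E_V\subset E_S\subset E_U$. Otherwise $E_U$ is a hyperplane, $\overline U$ lies in a slab parallel to it, and $V$ leaves this slab. One of the two half-spaces outside the slab is then on the same side of $S$ as $V$. Each point of $U$ is within bounded distance of this half-space, hence of $S$. In both cases
\begin{equation}\label{axis}
E_S=E_U\quad\mbox{or}\quad E_S=E_V ,
\end{equation}
which completes the proof. $\Box$

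\medskip

Now let $\Pi$ be in general position. We use two consequences, valid for rational subspaces.

First, if $0\ne\Pi\cap L_1\subset L_2$, then $L_1\subset L_2$. Indeed, $L_1\cap L_2$ and $L_1$ meet $\Pi$ in the same nonzero subspace, so they have the same dimension. In particular, a nonzero axis determines its rational subspace.

Second, let $\Pi\cap L\ne0$, and let $\Lambda\subset\Z^N$ be a lattice spanning $L$. Then $\pi\Lambda$ is dense in $\Pi^\perp$. Indeed, $\pi L=\Pi^\perp$ by counting dimensions. By the first consequence, $\Pi\cap L$ lies in no smaller rational subspace. So $\Lambda+(\Pi\cap L)$ is dense in $L$ by Kronecker's theorem.

Call a cell {\bf long} if it meets $\{F<t\}$ and $E_B\ne0$. By Lemma 1(a), every cell meeting an unbounded component of $\{F<t\}$ is long. The connected components in $\R^N$ of the union of the long cells are our {\bf carriers}.

\begin{lem}
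Let $\Pi$ be in general position, let $F(y)<t<t'$, and suppose that $E(y,t)=E(y,t')=E\ne0$. Then $E=\Pi\cap L$ with $L$ rational, and the carrier $\mathcal W$ containing $y$ lies within bounded distance of $y+L$. Moreover, $L$ is spanned by the integer translations that preserve $\mathcal W$.
\end{lem}

{\bf Proof.} Let $B_0$ be a cell containing $y$, and put $L=L_{B_0}$. Then $\Pi\cap L=E$ by (\ref{sandwich}). Put $U=U_{t'}(y)$. We claim that every cell $B$ of $\mathcal W$ has a translate $B+g$, with $g\in L\cap\Z^N$, that meets $U$. This is true for $B_0$, so it suffices to pass from $B$ to a long cell $B'$ touching it.

Let $z\in U\cap(B+g)$. Lemma 1(b) at the point $z$ shows that $E_B\subset E(y,t')=E$. Hence $L_B\subset L$. Let $z'$ be the centre of $B'+g$, so that $|z-z'|<2\eta$. By density, there is an integer combination $h$ of the basis of $L_B$ with $\pi h$ as close as we wish to $\pi(z-z')$. Then $|\pi h|\le3\eta$, and the leaf of $z$ contains a point $z''\in B'+g+h$ close to $z'+h$.

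By Lemma 1(b), the point $z+h-\pi h$ belongs to $U$. The segment from it to $z''$ lies within $3\eta$ of $z+h$, hence within $4\eta$ of $\{F<t\}$. So $z''\in U$, and the claim follows because $g+h\in L$.

Since $U$ is within bounded distance of $y+L$, so is $\mathcal W$. Let $H$ be the span of the integer translations preserving $\mathcal W$. What we have just proved gives $H\subset L$. If two cells of $\mathcal W$ differ by an integer vector, this vector preserves $\mathcal W$. Thus $\mathcal W$ is within bounded distance of $y+H$. It contains $U_t(y)$, so $E\subset H$, and therefore $L\subset H$. $\Box$

\medskip

{\bf Proof of Theorem 3.} (i) Uniqueness was shown above. Let $E=\Pi\cap L$ be the axis of $U$. As $c$ is regular, there are levels
$$F(y)<t_1<t_2<c<t_3<t_4$$
with $E(y,\cdot)=E$ on $[t_1,t_4]$. Fix a small $\epsilon>0$ and take the perturbation so small that
$$\{F<t_2\}\subset\{F'<c'\}\subset\{F<t_3-\epsilon\}.$$
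Let $U'$ be the component of $y'$ in $\{F'<c'\}\cap(y'+\Pi')$.

For the pair $(t_1,t_2)$, every cell containing $y$ has $L_B=L$ by (\ref{sandwich}), and $y'$ lies in one of these cells. By Lemma 1(c), all points of $y'+(\Pi'\cap L)$ are within bounded distance of $U'$. Since $\dim(\Pi'\cap L)\ge n+\dim L-N>0$, the set $U'$ is unbounded.

Now use the cells and the constant $D$ of the pair $(t_3,t_4)$. From any $x\in U'$, follow a path in $U'$ until it first reaches distance $3D$ from $x$. Project this path orthogonally onto $x+\Pi$. If $\Pi'$ is close enough to $\Pi$, uniformly in $x$, the projection lies in $\{F<t_3\}$ and reaches distance more than $D$ from $x$. By Lemma 1(a), every cell containing $x$ is long. So the connected set $U'$ lies in one carrier, which is the carrier of $y$ when $y'$ is close to $y$. By Lemma 3 and (\ref{angle}), $U'$ is within bounded distance of $y'+(\Pi'\cap L)$.

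(ii) In the given leaf, choose a point whose component in the lower phase has $\dim E\ge n-1$ at the level $a+\sigma/8$. Choose a similar point for the upper phase at the level $b-\sigma/8$. Between these two levels, each of the two subspaces changes at most once. So both are constant on an open interval of length $\sigma/4$.

Apply Lemma 3 to each phase, with two levels from this interval at distance $\sigma/5$. The cells then depend only on $F$ and $\sigma$. There are finitely many periodic unions of cells, and each has finitely many components up to integer translation. So the subspaces $L$ belong to a finite list independent of $\Pi$. Each of them is $\R^N$ or a hyperplane, by general position. Now apply (\ref{axis}). $\Box$

\medskip

{\bf Proof of Theorem 4.} All the assertions follow from the two implications below. The last assertion also uses $\dim\mathcal E(t)\ge n-1$ for $t>a$, and its analogue for the upper phase.

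{\it If $t<c$ and $p$ is not orthogonal to $\mathcal E(t)$, then $A_c(p)>0$.} By (\ref{sandwich}) for the pair $(t,c)$, there are a cell $B$ and $v\in E_B$ with $p\cdot v>0$. Apply Lemma 1(b) to a point of $B$ and the vector $sv$, with $s\to\infty$. We obtain paths $\Gamma_s$ parallel to $\Pi$, of length at most $D(1+s|v|)$, with displacement $sv+O(1)$. Their $\eta$-neighbourhoods in $\R^N$ lie in $\{F<c\}$. For $\phi\in C^\infty(T^N)$ and $|z|<\eta$,
$$\int_{\Gamma_s+z}|p+\nabla_\Pi\phi|\,dl\ \ge\ s\,p\cdot v-O(1),$$
where $O(1)$ does not depend on $s$ or $z$.

Integrate this over the ball $|z|<\eta$, and let $\omega$ be its volume. The ball embeds in $T^N$, so the left side becomes at most the length of $\Gamma_s$ times the integral of $|p+\nabla_\Pi\phi|$ over $T^N\cap\{F<c\}$. Dividing by $s$ and letting $s\to\infty$, we get
$$\int_{T^N\cap\{F<c\}}|p+\nabla_\Pi\phi|\,dy\ \ge\ \frac{\omega\,p\cdot v}{D|v|}.$$
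The right side does not depend on $\phi$. By the Cauchy--Schwarz inequality, $A_c(p)>0$.

{\it If $t'>c$ and $p\perp\mathcal E(t')$, then $A_c(p)=0$.} Choose $t\in(c,t')$. For $F(y)<t$ put
$$u(y)=\sup_{x\in U_t(y)}p\cdot(x-y),$$
and put $u=0$ elsewhere. This function is periodic. It is bounded, by Lemma 1(a) and (\ref{sandwich}). It is measurable, being lower semicontinuous on the open set $\{F<t\}$. The sum $u(y)+p\cdot y$ is constant on each $U_t(y)$. Let $\phi$ be the convolution of $u$ with a smooth probability density on $\R^N$ supported in a small ball. If the ball is small enough, $\nabla_\Pi\phi=-p$ everywhere on $\{F<c\}$. Hence $A_c(p)=0$. $\Box$

\medskip

{\bf Remarks}: 1. Tameness is a generic condition. A critical point with finite Milnor number $\mu$ splits into at most $\mu$ critical points under a small perturbation \cite{AGV}. By compactness, a smooth $F$ is therefore tame on $\mathcal P$ if all critical points of its restrictions have finite Milnor number. The $k$-jets admitting a representative with infinite Milnor number lie in an algebraic set whose codimension tends to infinity with $k$ \cite{T}. By Thom's transversality theorem, an open dense set of smooth functions is tame for all directions at once. Theorems 1, 3(i) and the first two assertions of Theorem 4 need no genericity of $F$.

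2. The hypotheses of Theorem 2 cannot be dropped. The function $\cos2\pi x_1+\cos2\pi x_2$ has $a=b=0$ both on the plane, where it is tame, and on $\R^3$, where its critical points form lines.

3. Exceptional levels do occur. For $\cos x_1+\cos\sqrt2\,x_1$ on $\R^n$, the lower phase at level $2$ consists of two half-spaces. We do not classify the components at exceptional levels, and we do not determine the kernel of $A_c$ at the at most $n$ levels where $\mathcal E$ jumps.

4. Suppose that $F$ is invariant under a group of affine automorphisms of $T^N$ that preserves $\Pi$ and acts irreducibly on it, as for an icosahedral quasicrystal. Then $\mathcal E(c)$ is $0$ or $\Pi$. By the proof of Theorem 4, $A_c$ is positive definite at every level above the percolation threshold. If $F$ is also tame on $\{\Pi\}$, both phases conduct in all directions throughout $(a,b)$.

5. The flatness assertions of Theorem 1 hold for every Bohr almost periodic function on $\R^n$. Given $t<t'$, approximate the function uniformly, to within $(t'-t)/4$, by a trigonometric polynomial. Lemma 1 for the polynomial gives a subspace that confines $U_t(y)$ and lies within bounded distance of $U_{t'}(y)$. This is all that the proof of flatness uses.

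\begin{thebibliography}{99}

\bibitem{N82} S.P. Novikov, The Hamiltonian formalism and a many-valued analogue of Morse theory, Russian Math. Surveys 37:5 (1982).

\bibitem{Z84} A.V. Zorich, A problem of Novikov on the semiclassical motion of an electron in a uniform almost rational magnetic field, Russian Math. Surveys 39:5 (1984).

\bibitem{D} I.A. Dynnikov, The geometry of stability regions in Novikov's problem on the semiclassical motion of an electron, Russian Math. Surveys 54:1 (1999).

\bibitem{N} S.P. Novikov, The levels of quasiperiodic functions on the plane, Hamiltonian systems and topology, Russian Math. Surveys 54 (1999).

\bibitem{DN} I.A. Dynnikov, S.P. Novikov, Topology of quasi-periodic functions on the plane, Russian Math. Surveys 60:1 (2005).

\bibitem{DMN} I.A. Dynnikov, A.Ya. Maltsev, S.P. Novikov, Geometry of quasi-periodic functions on the plane, Russian Math. Surveys 77:6 (2022), arXiv:2306.11257.

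\bibitem{M1} A.Ya. Maltsev, On the Novikov problem with a large number of quasiperiods and its generalizations, arXiv:2309.01475.

\bibitem{M2} A.Ya. Maltsev, On the Novikov problem for dihedral symmetry potentials, arXiv:2505.07657.

\bibitem{M3} A.Ya. Maltsev, On the types of quasiperiodic potentials and level surfaces of quasiperiodic functions, arXiv:2610.34989.

\bibitem{Z87} A.V. Zorich, The quasiperiodic structure of level surfaces of a Morse 1-form close to a rational one: a problem of S.P. Novikov, Math. USSR-Izv. 31 (1988).

\bibitem{L} G. Levitt, 1-formes ferm\'ees singuli\`eres et groupe fondamental, Invent. Math. 88 (1987).

\bibitem{DRRV} H. Duminil-Copin, A. Rivera, P.-F. Rodriguez, H. Vanneuville, Existence of an unbounded nodal hypersurface for smooth Gaussian fields in dimension $d\ge3$, arXiv:2108.08008.

\bibitem{JKO} V.V. Jikov, S.M. Kozlov, O.A. Oleinik, Homogenization of Differential Operators and Integral Functionals, Springer, 1994.

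\bibitem{GM} G.R. Grimmett, J.M. Marstrand, The supercritical phase of percolation is well behaved, Proc. Roy. Soc. London A 430 (1990).

\bibitem{AGV} V.I. Arnold, S.M. Gusein-Zade, A.N. Varchenko, Singularities of Differentiable Maps, Vol. I, Birkh\"auser, 1985.

\bibitem{T} J.-C. Tougeron, Id\'eaux de fonctions diff\'erentiables, Springer, 1972.

\end{thebibliography}

\end{document}
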